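\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\widehat{\mathbb{C}}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Attracting cycles and Levy cycles of Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F20, 37F46}

\begin{abstract}
We determine the connected components of the set of degree $d$ polynomials for which Newton's method has $k$ attracting cycles of prescribed periods in addition to the roots. This set is connected for $k\leq d-3$, and for $k=d-2$ its components are counted by a closed formula. The formula comes from a correspondence between critically periodic Newton maps and tuples of periodic points of the full shift on $d$ symbols, which is canonical when $d$ is a prime power. We also prove that a postcritically finite branched cover of degree $d$ with $d$ fixed critical points is equivalent to a Newton map if and only if it has no Levy cycle.
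\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Newton's method for a complex polynomial can fail on an open set of starting points, because it can have attracting cycles that are not roots. Smale asked for a systematic description of the polynomials for which this happens \cite[Problem 6]{Smale}. His question is one of the motivations for the work of Lodge, Mikulich and Schleicher \cite{LMS1,LMS2}, who attach a finite graph to every postcritically finite Newton map and give axioms for the graphs that occur.

That classification describes the maps one at a time. It does not say how many there are, nor how the polynomials in Smale's problem fit together in parameter space. It also does not say which branched covers are equivalent to Newton maps when no invariant graph is given in advance. This paper takes up these three questions in every degree.

\begin{definition}[Newton map and Smale locus]
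The \emph{Newton map} of a polynomial $p$ is $N_p(z)=z-p(z)/p'(z)$. Fix $d\geq 3$. For integers $n_1,\dots,n_k\geq 2$, the \emph{Smale locus} $\Sm_d(n_1,\dots,n_k)$ is the set of polynomials $p$ of degree $d$ with simple roots such that $N_p$ has $k$ distinct attracting cycles of exact periods $n_1,\dots,n_k$. Further attracting cycles are allowed.
\end{definition}

Each of these cycles attracts a zero of $p''$, so the locus is empty for $k>d-2$. Let $\Aut(N_p)$ be the group of M\"obius maps commuting with $N_p$, and let
\[
\nu(n)=\sum_{j\mid n}\mu(n/j)\,d^{\,j}
\]
be the number of points of exact period $n$ of the full one-sided shift on $d$ symbols.

\begin{theorem}[Components of Smale loci]\label{Thm_Smale}
Let $d\geq 3$ and $n_1,\dots,n_k\geq 2$.
\begin{enumerate}
\item If $k\leq d-3$, then $\Sm_d(n_1,\dots,n_k)$ is non-empty and connected.
\item If $k=d-2$, then each component $H$ of $\Sm_d(n_1,\dots,n_k)$ contains, up to conjugacy, exactly one postcritically finite Newton map $N_H$. If the value $n$ occurs $k_n$ times among the $n_i$, then
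\[
\sum_H\frac{1}{|\Aut(N_H)|}=\frac{1}{d(d-1)}\prod_n n^{k_n}\binom{\nu(n)/n}{k_n}.
\]
If the $n_i$ are pairwise distinct, the number of components is exactly $\nu(n_1)\cdots\nu(n_{d-2})/(d(d-1))$.
\end{enumerate}
\end{theorem}

In particular, for $d\geq 4$ the polynomials with simple roots whose Newton map has an attracting cycle of period at least two form a single connected set. For $d=3$ they form infinitely many components.

The count in (2) is a special case of an enumeration of all Newton maps whose critical points are periodic. For $c=(c_1,\dots,c_{d-2})\in\C^{d-2}$, let $p_c$ be the unique polynomial with
\[
p_c''(z)=d(d-1)\prod_i(z-c_i),\qquad p_c(0)=p_c(1)=0,
\]
and write $N_c$ for its Newton map. After an affine change of variable and multiplication by a constant, every degree $d$ polynomial with simple roots has this form. We call $c$ \emph{critically periodic} if $p_c$ has simple roots and every $c_i$ is periodic under $N_c$.

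The \emph{pattern} of a tuple $(x_1,\dots,x_{d-2})$ of periodic points of a map $g$ is the set of triples $(i,j,n)$ with $n\geq0$ and $g^n(x_i)=x_j$. It records the periods, which points share a cycle, and their positions in that cycle. The pattern of a critically periodic $c$ is that of the tuple $(c_i)$ under $N_c$.

\begin{theorem}[Newton maps and the full shift]\label{Thm_Shift}
The number of critically periodic parameters with a given pattern equals the number of tuples with that pattern for the full shift on $d$ symbols. If the pattern involves $k_n$ distinct cycles of period $n$ for each $n\geq 1$, this number is
\[
\prod_n\ \prod_{j=0}^{k_n-1}\big(\nu(n)-jn\big).
\]
In particular, every pattern is realized by a Newton map of degree $d$.
\end{theorem}

When $d$ is a prime power, this equality of numbers comes from a classification by data that are subject to no axioms.

\begin{theorem}[Classification in prime power degree]\label{Thm_Frobenius}
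Let $d$ be a power of a prime $\ell$, and fix an embedding $\overline{\mathbb{Q}}\to\overline{\mathbb{Q}}_\ell$. All critically periodic parameters are algebraic and integral at $\ell$. Reduction is a bijection from the set of these parameters onto $\overline{\mathbb{F}}_\ell^{\,d-2}$. It carries the pattern of $c$ under $N_c$ to the pattern of its reduction under $x\mapsto x^d$.
\end{theorem}

Our last theorem is the counterpart for Newton maps of Levy's theorem on topological polynomials. Its hypothesis involves only the degree and the number of fixed critical points.

\begin{theorem}[Topological characterization of Newton maps]\label{Thm_Levy}
Let $f:\Sph\to\Sph$ be an orientation-preserving postcritically finite branched cover of degree $d\geq 3$ with at least $d$ distinct fixed critical points. Then $f$ is Thurston equivalent to a Newton map if and only if it has no Levy cycle.
\end{theorem}

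We briefly describe the proofs. The inflection points of $p$ and the distance between two roots serve as homogeneous coordinates on a projective space, in which critical orbit relations define hypersurfaces. For general rational maps such hypersurfaces meet on the locus of degenerate maps, and this makes counting difficult. For Newton maps, degeneration means that $p$ has a multiple root. Such a root attracts an infinite critical orbit, so one of the relations must fail, and B\'ezout's theorem gives the exact count. The same observation shows that any $d-2$ cycles can be continued until they are simultaneously superattracting. Their multipliers are therefore algebraically independent, which leads to connectivity. For Theorem \ref{Thm_Levy}, we build the Newton graph for an expanding model of $f$ and use the Hopf trace formula to show that it contains all poles.

\subsection{Structure of this paper}
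Section \ref{Sec_Known} states the results that we quote and reviews earlier work.

Section \ref{Sec_Proj} introduces the projective parameter space and solves systems of periodic critical orbit relations in it.

Section \ref{Sec_Shift} proves Theorems \ref{Thm_Shift} and \ref{Thm_Frobenius} and gives examples.

Section \ref{Sec_Smale} proves the independence of multipliers and Theorem \ref{Thm_Smale}.

Section \ref{Sec_Graph} constructs Newton graphs for branched covers, and Section \ref{Sec_Levy} uses them to prove Theorem \ref{Thm_Levy}. These two sections are independent of Sections \ref{Sec_Proj}--\ref{Sec_Smale}.

\section{Known results about Newton maps}\label{Sec_Known}

The degree of $N_p$ is the number of distinct roots of $p$. A root of multiplicity $j$ is a fixed point with multiplier $1-1/j$. If $p$ has degree $d$, the only other fixed point is $\infty$, with multiplier $d/(d-1)$. We use the formula
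\begin{equation}\label{Eq_Derivative}
N_p'=\frac{p\,p''}{(p')^2}
\end{equation}
throughout. The following characterization goes back to Head \cite{He}.

\begin{proposition}\label{Prop_Head}
A rational map $f$ of degree $d$ with $d$ distinct superattracting fixed points is M\"obius conjugate to the Newton map of a polynomial with $d$ simple roots.
\end{proposition}

Indeed, there is exactly one more fixed point, and it is simple. If it is placed at $\infty$, then $1/(z-f(z))$ vanishes at $\infty$ and has $d$ simple poles of residue $1$, so it equals $p'/p$.

\begin{proposition}[Infinite critical orbits {\cite[\S 8]{Milnor}}]\label{Prop_Fatou}
If a rational map of degree at least two has a fixed point with multiplier $0<|\lambda|<1$, then the basin of this point contains a critical point with infinite forward orbit.
\end{proposition}

\begin{proposition}[Centers {\cite{DH85,McM,MilnorHyp}}]\label{Prop_Centers}
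Suppose that the basin of an attracting cycle of a rational map contains exactly one critical point, and that this point is simple. Then the multiplier can be moved continuously to $0$ within the unit disk by a quasiconformal surgery that is conformal off this basin. Moreover, two postcritically finite maps in the same hyperbolic component of the space of rational maps are M\"obius conjugate.
\end{proposition}

Let $f$ be a postcritically finite branched cover, and let $A$ be a finite forward invariant set containing its postcritical set $P_f$. A simple closed curve in $\Sph\setminus A$ is \emph{essential} if each side contains at least two points of $A$. A \emph{multicurve} $\Gamma$ is a collection of disjoint, pairwise non-isotopic essential curves. Its \emph{Thurston matrix} has entries
\[
T_{\gamma\delta}=\sum_{\delta'}\frac1{\deg(f|_{\delta'})},
\]
where $\delta'$ runs over the components of $f^{-1}(\gamma)$ isotopic to $\delta$. We call $\Gamma$ an \emph{irreducible obstruction} if $T$ is irreducible and has spectral radius at least $1$. A \emph{Levy cycle} is a cyclically ordered multicurve in which each curve is isotopic to a degree one preimage of the next. When no set $A$ is mentioned, we take $A=P_f$.

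\begin{theorem}[Thurston {\cite{DH93,BCT}}]\label{Thm_Thurston}
If $f$ has hyperbolic orbifold, then $(f,A)$ is equivalent to a rational map if and only if it has no irreducible obstruction.
\end{theorem}

\begin{theorem}[Expanding models {\cite[Theorem A]{BD}}]\label{Thm_BD}
Let $f$ be a postcritically finite branched cover of degree at least two that is not doubly covered by a torus endomorphism. If $f$ has no Levy cycle, then it is Thurston equivalent to a B\"ottcher expanding map $F$.
\end{theorem}

We need two properties of B\"ottcher expanding maps; see \cite[\S4]{BD} and \cite[\S2]{DHS}. Let $A^\infty$ be the union of the cycles of $F$ that contain a critical point.
\begin{itemize}
\item[(E1)] The immediate basin of a fixed critical point is a disk on which $F$ is conjugate to a power map, and all of its internal rays land.
\item[(E2)] Every point outside $A^\infty$ has a neighborhood $U$ such that the largest diameter of a component of $F^{-n}(U)$ tends to $0$. Consequently, the lifts under $F^n$ of any path avoiding $A^\infty$ have diameters tending to $0$.
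\end{itemize}

We now describe earlier work on the questions of this paper. Hurley \cite{Hu} showed that $d-2$ attracting cycles can coexist with the roots. Polynomials whose Newton map has a prescribed cycle were constructed by Plaza and Romero \cite{PR} and by Campbell and Collins \cite{CC}, with a degree that grows with the period. The cubic parameter space was described by Tan Lei \cite{TL} and by Roesch, Wang and Yin \cite{RWY}. Nie and Pilgrim \cite{NP} studied boundedness of hyperbolic components in degree four, and their analysis of degenerations already uses the fact that a multiple root attracts a critical point.

For iterated polynomials, counting centers by B\'ezout's theorem is classical; see \cite{Ep,FG}. Kiwi and Rees \cite{KR} counted hyperbolic components of quadratic rational maps. For rational maps of any degree, Gauthier, Okuyama and Vigny \cite{GOV} obtained an asymptotic count as all periods tend to infinity, with the mass of the bifurcation measure as the constant. This does not apply to Newton maps, which have $d$ attracting cycles of period one. Independence of multipliers for iterated polynomials was proved by Gorbovickis \cite{Go}, by a different method.

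Every obstructed topological polynomial has a Levy cycle \cite{Le,BFH}. The same holds for critically fixed maps \cite{HP} and for maps with a suitable subdivision rule of slow growth \cite{Pa}, but it fails in general \cite{ST}. For topological Newton maps it was studied by Tan Lei in degree three \cite{TL}, and by Luo for maps with one non-fixed critical value \cite{Lu}. Realization in all degrees was proved in \cite{DMRS,LMS2} for maps that come with an abstract (extended) Newton graph.

\section{Projective parameters for Newton maps}\label{Sec_Proj}

\subsection{Homogeneous coordinates}
Put $m=d-2$. For $(c,t)\in\C^m\times\C$, let $q$ be the polynomial with $q''=d(d-1)\prod_i(z-c_i)$ and $q(0)=q'(0)=0$, and set
\[
p_{c,t}(z)=q(z)-z\,\frac{q(t)}{t}.
\]
This is a homogeneous polynomial of degree $d$ in $(z,c,t)$ that is monic in $z$. It vanishes at $0$ and $t$, and $p_{c,1}=p_c$. For $t=0$ it has a multiple root at $0$. It has only one distinct root precisely when it equals $z^d$, that is, when $(c,t)=0$.

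Writing $p=p_{c,t}$, we lift the Newton map to
\[
G(X,Y)=Y^d\cdot\big((zp'-p)(X/Y),\ p'(X/Y)\big).
\]
The two components of $G$ are forms of degree $d$, and their common zeros on $\Cc$ are the multiple roots of $p$. Define polynomials in $(z,c,t)$ by
\[
\big(X_n(z),Y_n(z)\big)=G^n(z,1),\qquad \Phi_n(z)=X_n(z)-zY_n(z).
\]
By induction, $X_n$ and $Y_n$ are homogeneous of degrees $d^n$ and $d^n-1$. If the orbit of $z$ avoids the multiple roots, then $(X_n(z),Y_n(z))\neq(0,0)$ and $N_p^n(z)=X_n(z)/Y_n(z)$. Evaluating at $(c,t)=0$, where $N_p(z)=(d-1)z/d$, shows that the coefficient of $z^{d^n}$ in $\Phi_n$ is a non-zero constant for $n\geq1$.

\begin{definition}[Periodic system]
A \emph{periodic system} consists of a permutation $\sigma$ of $\{1,\dots,m\}$ and integers $a_1,\dots,a_m\geq0$ whose sum over each cycle of $\sigma$ is positive. Its equations are
\[
R_i(c,t):=X_{a_i}(c_i)-c_{\sigma(i)}\,Y_{a_i}(c_i)=0\qquad(1\leq i\leq m).
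\]
\end{definition}

The polynomial $R_i$ is homogeneous of degree $d^{a_i}$. If $p$ has simple roots, then $R_i=0$ says exactly that $N_p^{a_i}(c_i)=c_{\sigma(i)}$.

\begin{lemma}[No degenerate solutions]\label{Lem_NoBoundary}
If $(c,t)\neq0$ solves a periodic system, then $p=p_{c,t}$ has simple roots. In particular $t\neq0$.
\end{lemma}

\begin{proof}
Suppose that $p$ has a multiple root. Since $(c,t)\neq0$, the map $N_p$ has degree at least two, and the multiple root has multiplier in $(0,1)$. By Proposition \ref{Prop_Fatou}, $N_p$ has a critical point with infinite orbit. This point is not a root, a pole or $\infty$. By \eqref{Eq_Derivative} it is a zero of $p''$, say $c_i$.

An infinite orbit avoids the multiple roots, since these are fixed. So $R_i=0$ gives $N_p^{a_i}(c_i)=c_{\sigma(i)}$, and $c_{\sigma(i)}$ has infinite orbit too. Repeating the argument around the cycle of $\sigma$ through $i$, we find that $c_i$ is periodic. This is a contradiction.
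\end{proof}

\subsection{Transversality}
The next proof is the usual infinitesimal form of Thurston rigidity, as developed by Epstein; compare \cite{BE,GOV}. We give the details because the $c_i$ may coincide with each other or with roots.

\begin{lemma}[Solutions are simple]\label{Lem_Transverse}
At each solution $c$ of a periodic system with $t=1$, the map $c\mapsto\big(N_c^{a_i}(c_i)-c_{\sigma(i)}\big)_i$ has invertible derivative.
\end{lemma}

\begin{proof}
Let $\dot c$ be in the kernel. Write $N_s=N_{c+s\dot c}$, $N=N_0$ and $\dot N=\partial_sN_s|_{s=0}$. Let $Z$ consist of $\infty$, the roots, and the cycles of the $c_i$. Since no $c_i$ is a pole, all poles are simple, so $Z$ contains every critical point of $N$. Each $x\in Z$ is periodic with multiplier different from $1$, and so continues to a periodic point $x(s)$ of $N_s$. Let $\tau(x)$ be its velocity at $s=0$. Then $\tau$ vanishes at $0$, $1$ and $\infty$.

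Put $\delta_i=\dot c_i-\tau(c_i)$. Differentiating the $i$-th equation gives
\[
\delta_{\sigma(i)}=(N^{a_i})'(c_i)\,\delta_i .
\]
The derivative on the right is zero if $a_i\geq1$. Every cycle of $\sigma$ contains such an index, so all $\delta_i$ vanish.

Let $x\in Z$ be finite, with local degree $e$. By \eqref{Eq_Derivative} and the previous paragraph, the $e-1$ zeros of $N_s'$ near $x$ all equal $x(s)+O(s^2)$. Integrating from $x(s)$, we get
\[
N_s(z)=N_s(x(s))+(z-x(s))^e\,w_s(z)+O(s^2)
\]
with $w_s$ holomorphic. Hence
\begin{equation}\label{Eq_Local}
\dot N(z)=\tau(N(x))-\tau(x)N'(z)+O\big((z-x)^e\big).
\end{equation}

Choose a smooth vector field $\xi$ on $\Cc$ that is constant and equal to $\tau(x)$ near each finite $x\in Z$, and is zero near $\infty$. Define $\eta=(DN)^{-1}(\xi\circ N-\dot N)$. By \eqref{Eq_Local}, $\eta$ is a smooth vector field on $\Cc$ that is holomorphic near $Z$ and agrees with $\xi$ on $Z$. Moreover $\bar\partial\eta=N^*\bar\partial\xi$.

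Let $Q$ be the finite-dimensional space of meromorphic quadratic differentials whose poles are simple and lie in $Z$. It is invariant under $N_*$. For $\phi\in Q$ put $L(\phi)=\int\phi\,\bar\partial\xi$. By Stokes' theorem, $L(\phi)$ is a fixed non-zero multiple of $\sum_{x\in Z}\Res_x(\phi\xi)$. Therefore
\[
L(\phi)=\int\phi\,\bar\partial\eta=\int (N_*\phi)\,\bar\partial\xi=L(N_*\phi).
\]

Suppose that $N_*\phi=\phi\neq0$. Then equality holds in $\|N_*\phi\|_1\leq\|\phi\|_1$. So the meromorphic function $N^*\phi/\phi$ is positive almost everywhere, and hence constant. At a root, of local degree $e\geq2$, the order $j\geq-1$ of $\phi$ must then satisfy $e(j+2)-2=j$, which is impossible. Thus $\mathrm{id}-N_*$ is invertible on $Q$, and $L=0$.

Taking $\phi=dz^2/(z(z-1)(z-x))$ gives $\tau(x)=0$ for every $x\in Z\setminus\{0,1,\infty\}$. Hence $\dot c_i=\tau(c_i)=0$ for all $i$.
\end{proof}

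\begin{theorem}[B\'ezout's theorem for Newton maps]\label{Thm_Bezout}
Every periodic system has exactly $d^{\,a_1+\dots+a_m}$ solutions $c\in\C^m$ with $t=1$. All of them are critically periodic.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem_NoBoundary}, the common zero set of the $R_i$ in $\mathbb{P}^m$ misses the hyperplane $t=0$. It is therefore finite, and the same lemma shows that its points are critically periodic. By B\'ezout's theorem it has $\prod_i d^{a_i}$ points counted with multiplicity. At a solution we have $Y_{a_i}(c_i)\neq0$, so all multiplicities are one by Lemma \ref{Lem_Transverse}.
\end{proof}

\section{Symbol sequences from Newton maps}\label{Sec_Shift}

\subsection{Counting by patterns}

\begin{proof}[Proof of Theorem \ref{Thm_Shift}]
Let $\Pi$ be the pattern of a tuple $(x_i)$ of periodic points of a map $g$. We first express $\Pi$ by a periodic system. For each cycle met by the tuple, of period $n$ say, list the indices on it as $i_1,\dots,i_r$ so that
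\[
x_{i_j}=g^{t_j}(x_{i_1}),\qquad 0=t_1\leq\dots\leq t_r<n .
\]
Put $i_{r+1}=i_1$ and $t_{r+1}=n$, and define $\sigma(i_j)=i_{j+1}$ and $a_{i_j}=t_{j+1}-t_j$. A tuple $(y_i)$ for any map $h$ satisfies the equations $h^{a_i}(y_i)=y_{\sigma(i)}$ if and only if it consists of periodic points and its pattern contains $\Pi$.

For the shift, a solution is obtained by choosing, for each cycle of $\sigma$, an arbitrary fixed point $y_{i_1}$ of the $n$-th iterate. So there are $d^{\sum a_i}$ solutions. By Theorem \ref{Thm_Bezout}, there are equally many critically periodic parameters whose pattern contains $\Pi$. Only finitely many patterns contain $\Pi$. Downward induction on inclusion now shows that the two counts agree for each exact pattern.

For the shift, a tuple with pattern $\Pi$ is determined by one point on each of its cycles. These points must have the right exact periods and lie on distinct cycles, and this gives the product formula. Finally, $\nu(1)=d$, and for $n\geq2$ the periodic words $a^{n-1}b$ with $a<b$ show that
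\begin{equation}\label{Eq_Necklaces}
\nu(n)/n\geq d(d-1)/2 .
\end{equation}
Since $k_n\leq d-2$, all factors in the product are positive.
\end{proof}

\subsection{Reduction to the Frobenius map}
Reduction modulo $\ell$ was used for polynomials of prime power degree by Epstein \cite{Ep}, extending an argument of Gleason. Inseparable Newton maps in positive characteristic were described by Faber and Towsley \cite{FT}.

\begin{proof}[Proof of Theorem \ref{Thm_Frobenius}]
For $2\leq j\leq d-1$, the coefficient of $z^j$ in $p_c$ is $\pm\frac{d(d-1)}{j(j-1)}$ times an elementary symmetric function of the $c_i$. This rational number has positive $\ell$-adic valuation, because $j$ and $j-1$ are coprime and smaller than $d$. Since $p_c(0)=p_c(1)=0$, we obtain the following congruences modulo $\ell$, with coefficients in $\mathbb{Z}_{(\ell)}[c]$:
\[
p_c\equiv z^d-z,\qquad G\equiv-(X^d,Y^d),\qquad \Phi_n\equiv\pm(z^{d^n}-z).
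\]

The system $\Phi_n(c_i)=0$, $1\leq i\leq m$, therefore reduces to a system with solution set $\mathbb{F}_{d^n}^{\,m}$ and invertible Jacobian. By Hensel's lemma, each of these $d^{nm}$ points lifts to an integral solution. By Theorem \ref{Thm_Bezout}, the system has exactly $d^{nm}$ complex solutions. They are algebraic, since the equations are defined over $\mathbb{Q}$. So the lifts account for all solutions. Taking the union over $n$ gives the bijection.

At such a parameter, $N_c$ reduces to $x\mapsto x^d$. The zeros of $\Phi_n$ are integral and have distinct reductions. Thus two periodic points $N_c^a(c_i)$ and $c_j$ are equal if and only if their reductions are equal, and patterns are preserved.
\end{proof}

\subsection{Examples}
For $d=3$, Theorem \ref{Thm_Smale} gives $1,4,12,40$ components of periods $2,3,4,5$. The first two numbers can be checked by hand. If the inflection point has period at least two, we may normalize $p=z^3+az-a$. The critical orbit then begins with $0\mapsto1\mapsto(a+2)/(a+3)$. Period two forces $a=-2$, which is the familiar polynomial $z^3-2z+2$. Period three gives the quartic equation $a(a+3)^3+2(a+2)^3=0$.

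For $d=4$ there are $16$ parameters for which both $c_i$ are fixed. The $4$ with $c_1=c_2$ are the normalizations of $z^4-z$, and the other $12$ are the normalizations of a single map with a symmetry of order two.

The example worked out in \cite[\S6.2]{LMS1} is a quartic Newton map with superattracting cycles of periods $2$ and $4$. There are exactly $12\cdot240/12=240$ conjugacy classes of such maps.

\section{Attracting cycles of Newton maps}\label{Sec_Smale}

\subsection{Independence of multipliers}
Fix $n\geq 1$. Let $\mathcal{P}$ be the set of $c\in\C^m$ for which both $p_c$ and $\Phi_n$ (with $t=1$) have simple roots. It is Zariski open. It contains all critically periodic parameters, because these have no cycles that are indifferent. Labelling the $d^n$ zeros of $\Phi_n$ defines a finite unramified cover of $\mathcal{P}$. Let $V$ be a connected component of this cover. It is a smooth irreducible variety of dimension $m$ that maps onto $\mathcal{P}$.

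The permutation of the labels induced by $N_c$ is constant on $V$. So for each $j\mid n$ there are $\nu(j)/j$ \emph{labelled cycles} of exact period $j$. The multiplier $\lambda_\gamma$ of a labelled cycle $\gamma$ is a regular function on $V$.

\begin{proposition}[Independence of multipliers]\label{Prop_Independent}
Let $\gamma_1,\dots,\gamma_k$ be distinct labelled cycles of periods at least two, where $k\leq m$. Then $\lambda_{\gamma_1},\dots,\lambda_{\gamma_k}$ have a common zero on $V$ and are algebraically independent.
\end{proposition}

\begin{proof}
Let $z_i$ be a labelled point of $\gamma_i$. Let $W\subset\C^{m+k}$ be the closure of the image of $V$ under $(c,z_1,\dots,z_k)$. Let $\widehat W$ be the affine cone over the projective closure of $W$, with coordinates $(c,t,z)$. It has dimension $m+1$, and the homogeneous equations $\Phi_n(z_i)=0$ hold on it. The $m$ homogeneous equations
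\begin{equation}\label{Eq_Cut}
z_i=c_i\quad(i\leq k),\qquad \Phi_1(c_j)=0\quad(k<j\leq m)
\end{equation}
thus have a non-zero solution in $\widehat W$.

At this solution $(c,t)\neq0$, and $(c,t)$ solves the periodic system with $\sigma=\mathrm{id}$, $a_i=n$ for $i\leq k$, and $a_j=1$ for $j>k$. By Lemma \ref{Lem_NoBoundary} we may scale so that $t=1$. Then $c$ is critically periodic, so $c\in\mathcal{P}$. Since $V\to\mathcal{P}$ is proper, the solution comes from a point $v\in V$. All $\lambda_{\gamma_i}$ vanish at $v$.

At $v$, the points $c_j$ with $j>k$ are fixed, and $c_1,\dots,c_k$ lie on distinct cycles of period at least two. So near $v$, the multiplier $\lambda_{\gamma_i}$ vanishes exactly where $z_i=c_i$. By Theorem \ref{Thm_Bezout}, $v$ is an isolated solution of \eqref{Eq_Cut}. It follows that the fiber of $(\lambda_{\gamma_1},\dots,\lambda_{\gamma_k})$ through $v$ has dimension at most $m-k$ at $v$. Hence this map to $\C^k$ is dominant.
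\end{proof}

\subsection{Connectivity}
We do not know that the set where given labelled cycles are attracting is connected. We avoid this question by allowing each cycle to be exchanged for a second one of the same period.

\begin{lemma}[Exchanging functions]\label{Lem_Exchange}
Let $k\geq0$. Let $\lambda_1,\lambda_1',\dots,\lambda_k,\lambda_k'$ be regular functions on an irreducible complex quasi-projective variety $V$, and suppose that any $k+1$ of them are algebraically independent. Then
\[
U=\big\{v\in V:\ \min(|\lambda_i(v)|,|\lambda_i'(v)|)<1\ \text{ for all } i\big\}
\]
is non-empty and connected.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the claim is that $V$ is connected.

Let $k\geq1$. We may remove a proper subvariety from $V$, since what remains of $U$ is dense in $U$. So we may assume that $V$ is smooth, and that any $k+1$ of the functions have independent differentials at every point.

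Let $Y$ be a curve whose function field is the algebraic closure of $\C(\lambda_k)$ in $\C(V)$. After shrinking $V$ and $Y$, the function $\lambda_k$ factors through a surjective morphism $g:V\to Y$ with irreducible fibers. In the same way, $\lambda_k'$ factors through $g':V\to Y'$. Call a point of $Y$ or $Y'$ \emph{small} if the corresponding value of $\lambda_k$ or $\lambda_k'$ has modulus less than one. Each curve has infinitely many small points.

Let $U_0$ be the set defined by the conditions with $i<k$. Then $U$ is the union of the sets
\[
E_y=U_0\cap g^{-1}(y),\qquad E'_{y'}=U_0\cap g'^{-1}(y')
\]
over all small $y$ and $y'$. On each fiber of $g$ or $g'$, any $k$ of the first $2k-2$ functions have independent differentials. By induction, all the sets $E_y$ and $E'_{y'}$ are connected.

The map
\[
(g,g',\lambda_1,\dots,\lambda_{k-1}):V\to Y\times Y'\times\C^{k-1}
\]
is dominant, so its image contains a non-empty Zariski open set. A non-empty Zariski open subset of $\C^{k-1}$ meets the unit polydisk. Hence $E_y\cap E'_{y'}\neq\emptyset$ for all $(y,y')$ in a non-empty Zariski open subset of $Y\times Y'$.

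It follows that, with finitely many exceptions, each $E_y$ meets all but finitely many $E'_{y'}$, and vice versa. So all but finitely many of these sets, for small $y$ and $y'$, lie in one component of $U$. Their union is dense in $U$, and therefore $U$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Smale}]
(1) Construct $V$ for a common multiple $n$ of the $n_i$. Call a set $T$ of $k$ labelled cycles \emph{admissible} if its periods are $n_1,\dots,n_k$. Let $U_T\subset V$ be the set where all cycles in $T$ are attracting, and let $U=\bigcup_T U_T$. Since $k+1\leq m$, Proposition \ref{Prop_Independent} applies to any $k+1$ cycles of these periods.

By \eqref{Eq_Necklaces} there are at least $2k$ labelled cycles of each of these periods. So we can pair the cycles of an admissible $T$ with $k$ further distinct cycles of the same periods. Lemma \ref{Lem_Exchange} then shows that $U_T$ lies in a connected subset of $U$.

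If two admissible sets differ in just one cycle, their union has $k+1$ elements. By Proposition \ref{Prop_Independent}, the two sets $U_T$ then intersect. Any two admissible sets are linked by a chain of such exchanges. Hence $U$ is non-empty and connected.

The image of $U$ in $\C^m$ is the intersection of $\mathcal{P}$ with the open set
\[
\{c:\ p_c\in\Sm_d(n_1,\dots,n_k)\},
\]
and is dense in that set. So this open set is connected. The Smale locus consists of the polynomials $\kappa\,p_c(\alpha z+\beta)$ with $c$ in this set and $\kappa,\alpha\neq0$, so it is connected as well.

(2) Each of the $d-2$ cycles attracts a zero of $p''$. So each basin contains exactly one critical point, this point is simple, and $N_p$ is hyperbolic. By Proposition \ref{Prop_Centers} we can move all the multipliers to zero. This keeps the $d$ roots superattracting, so by Proposition \ref{Prop_Head} the deformation stays among Newton maps. Thus each component contains a postcritically finite map, and by Proposition \ref{Prop_Centers} this map is unique up to conjugacy.

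Conversely, a conjugacy between Newton maps fixes $\infty$, and the affine group is connected. So each conjugacy class occurs in only one component.

To write $N_H$ as $N_c$ with $c_i$ of period $n_i$, we choose an ordered pair of roots and a labelling of the zeros of $p''$ that respects periods. There are $d(d-1)\prod_nk_n!$ choices. The group $\Aut(N_H)$ acts freely on them, and its orbits correspond to the resulting parameters. Theorem \ref{Thm_Shift} therefore gives
\[
\sum_H\frac{d(d-1)\prod_nk_n!}{|\Aut(N_H)|}=\prod_n\prod_{j=0}^{k_n-1}(\nu(n)-jn),
\]
which is the stated formula. If the periods are distinct, an automorphism fixes the three distinct points $c_1$, $N_H(c_1)$ and $\infty$, so it is the identity.
\end{proof}

\section{Newton graphs from branched covers}\label{Sec_Graph}

In this section $F$ is a B\"ottcher expanding map of degree $d\geq3$ with at least $d$ fixed critical points.

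\subsection{The channel diagram}

\begin{lemma}[One repelling fixed point]\label{Lem_Omega}
The map $F$ has exactly $d$ fixed critical points and exactly one other fixed point $\omega$. All fixed internal rays in the immediate basins of the fixed critical points land at $\omega$.
\end{lemma}

\begin{proof}
By (E1), a fixed critical point is an isolated fixed point of index $1$.

Let $x$ be any other fixed point; then $x\notin A^\infty$. Take a small disk $U$ about $x$ containing no postcritical point except possibly $x$. The component of $F^{-n}(U)$ containing $x$ maps homeomorphically onto $U$, and by (E2) it shrinks to $x$. So $x$ is an asymptotically stable fixed point of the local inverse of $F$. Such a fixed point is isolated and has index $1$ \cite{KZ}. An orientation-preserving local homeomorphism of the plane has the same index as its inverse, so $x$ has index $1$ for $F$.

By the Lefschetz formula, $F$ has exactly $d+1$ fixed points. Each of the immediate basins contains a fixed internal ray. Such a ray lands at a fixed point on the boundary of the basin, and this point is not critical. The lemma follows.
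\end{proof}

\begin{definition}[Newton graphs of $F$]
The \emph{channel diagram} $\Delta$ is the graph whose vertices are the $d+1$ fixed points and whose edges are the closures of these fixed rays. Let $E$ be its number of edges. The \emph{Newton graph} $\Delta_n$ is the component of $F^{-n}(\Delta)$ containing $\Delta$. Its vertices are the points that $F^n$ maps to vertices of $\Delta$. A \emph{pole} is a point of $F^{-1}(\omega)\setminus\{\omega\}$.
\end{definition}

The map $F$ sends each edge of $\Delta$ homeomorphically to itself, and the interiors of these edges contain no postcritical points. Hence $\Delta_n$ is a finite connected graph and is a subgraph of $\Delta_{n+1}$. Also, $\Delta_{n+1}$ is a component of $F^{-1}(\Delta_n)$. It maps to $\Delta_n$ with some degree $d_n\leq d$.

A \emph{corner} is the germ of a sector between consecutive edges at a vertex. Each face of $\Delta_n$ is an open disk, and its \emph{boundary circuit} is a cyclic sequence of corners and sides of edges. The map $F$ sends corners of $\Delta_{n+1}$ to corners of $\Delta_n$. It therefore maps the circuit of each face $U$ of $\Delta_{n+1}$ onto the circuit of a face $F_*U$ of $\Delta_n$, as a covering of some degree $e(U)\geq1$. We do not claim that $F(U)=F_*U$.

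Since $F$ is a local homeomorphism at $\omega$, every $\Delta_n$ has the same $E$ corners at $\omega$, and each is fixed by $F$. Let $k(U)$ be the number of these corners that belong to the face $U$.

\subsection{Poles in the Newton graph}

\begin{lemma}[Trace formula]\label{Lem_Trace}
For every $n\geq0$,
\[
d_n=d-E+\sum_U e(U),
\]
where the sum is over the faces $U$ of $\Delta_{n+1}$ with $U\subset F_*U$.
\end{lemma}

\begin{proof}
Each graph $\Delta_n$ defines a cell structure on $\Sph$. Consider the subdivision map from the cellular chains of $\Delta_n$ to those of $\Delta_{n+1}$. Follow it by the chain map that acts by $F$ on vertices and edges and sends a face $U$ to $e(U)F_*U$.

The composition induces the identity on $H_0$ and multiplication by $d_n$ on $H_2$. Its trace on vertices is $d+1$. An edge that is mapped to itself lies in $\Delta$, so its trace on edges is $E$. Its trace on faces is the sum in the statement. The Hopf trace formula gives $1+d_n=(d+1)-E+\sum_U e(U)$.
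\end{proof}

\begin{lemma}[Degrees of faces]\label{Lem_Faces}
For all large $n$, every face $U$ of $\Delta_{n+1}$ satisfies $e(U)\geq k(U)$.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of points of $F^{-1}(\omega)$ that lie in some $\Delta_n$. For large $n$, the corners of $\Delta_n$ at $Z$ do not depend on $n$. Their partition according to faces becomes finer as $n$ grows, so it is eventually constant.

From then on, the cyclic order of these corners along each face is constant as well. Indeed, the order of three corners can be read from a tripod that joins them inside a face of $\Delta_{n+1}$, and this tripod also lies in a face of $\Delta_n$.

There is nothing to prove for faces with $k(U)\leq1$. So consider a class of the partition with $k\geq2$ corners $s_1,\dots,s_k$ at $\omega$, listed in cyclic order. Let $U_n$ be the face of $\Delta_n$ containing this class. Then $F_*U_{n+1}=U_n$. If $e=e(U_{n+1})$, the circuit of $U_{n+1}$ has $ek$ corners at $Z$. Hence $e$ does not depend on $n$, and $(e-1)k$ of these corners lie at poles.

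Suppose that $e<k$. The corners $s_i$ divide the circuit of $U_{n+1}$ into $k$ arcs. Since the $s_i$ are fixed, the number of pole corners on each arc is a multiple of $k$. So some arc, say from $s_i$ to $s_{i+1}$, has no pole corners. Let $I_n$ denote the arc from $s_i$ to $s_{i+1}$ in the circuit of $U_n$. Then $F$ maps $I_{n+1}$ bijectively to $I_n$ for all large $n$.

Fix such an $n$. Choose a crosscut $\alpha$ of $U_n$ from the corner $s_i$ to the corner $s_{i+1}$ that runs close to $I_n$. We take it so close that neither the interior of $\alpha$ nor the open strip between $\alpha$ and $I_n$ contains a postcritical point. This strip is simply connected. So for every $r$ it lifts homeomorphically under $F^r$ to a strip along $I_{n+r}$.

We obtain lifts $\alpha_r$ of $\alpha$ that leave $\omega$ in the corner $s_i$ and return to $\omega$ in the corner $s_{i+1}$. Their interiors avoid $F^{-r}(\Delta_n)$, which contains $\Delta$. By (E2), their diameters tend to zero. But a sufficiently small path whose interior avoids $\Delta$ cannot join two different corners at $\omega$. This contradiction shows that $e\geq k$.
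\end{proof}

\begin{theorem}[Connected preimages]\label{Thm_Connected}
For all large $n$, the graph $F^{-1}(\Delta_n)$ is connected.
\end{theorem}

\begin{proof}
If a face $U$ of $\Delta_{n+1}$ has a corner at $\omega$, then $F_*U$ is the face of $\Delta_n$ with the same corner, so $U\subset F_*U$. For large $n$, Lemmas \ref{Lem_Trace} and \ref{Lem_Faces} give
\[
d_n\geq d-E+\sum_U k(U)=d .
\]
Hence $F^{-1}(\Delta_n)=\Delta_{n+1}$.
\end{proof}

For Newton maps themselves, this says that all poles lie in a Newton graph of finite level, which is the main structural result of \cite{DMRS}. That proof also counts fixed points. The point here is that no complex structure is assumed.

\section{Topological characterization of Newton maps}\label{Sec_Levy}

We now show that Theorem \ref{Thm_Connected} rules out obstructions. The first step below is the intersection argument of Pilgrim and Tan Lei \cite{PT}. The last step is Levy's argument with innermost disks \cite{Le,BFH}.

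\begin{proof}[Proof of Theorem \ref{Thm_Levy}]
Since $f$ has at least three fixed critical points, its orbifold is hyperbolic and it is not doubly covered by a torus endomorphism. A Levy cycle is an irreducible obstruction, so the condition is necessary by Theorem \ref{Thm_Thurston}.

Now suppose that $f$ has no Levy cycle. By Theorem \ref{Thm_BD}, we may replace $f$ by a B\"ottcher expanding map $F$. We use the notation of Section \ref{Sec_Graph} and mark the set $A=P_F\cup\{\omega\}$.

There is no Levy cycle relative to $A$ either. Otherwise some curve would have essential degree one lifts under arbitrarily high iterates. By (E2) these lifts become arbitrarily small, which is impossible for essential curves.

By Theorem \ref{Thm_Thurston} and Proposition \ref{Prop_Head}, it remains to show that $(F,A)$ has no irreducible obstruction. Suppose that $\Gamma$ is one, with Thurston matrix $T$. Let $M_{\gamma\delta}$ be the number of components of $F^{-1}(\gamma)$ isotopic to $\delta$, and write $\delta\to\gamma$ if $M_{\gamma\delta}>0$. Then $T\leq M$ entrywise, and the directed graph so defined is strongly connected.

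\textbf{The curves avoid the Newton graphs.}
Let $v_\gamma$ be the least number of points in which a curve isotopic to $\gamma$ meets $\Delta$. Since $F$ is injective on $\Delta$, the preimage of such a curve meets $\Delta$ in at most $v_\gamma$ points. Thus $Mv\leq v$.

If $v\neq0$, the Perron--Frobenius theorem shows that $M$ has spectral radius at most one, and then that $T=M$. In this case all the relevant preimages have degree one, and any cycle in the directed graph gives a Levy cycle. Hence $v=0$.

For each $n$, every $\gamma\in\Gamma$ is isotopic to a component of $F^{-n}(\gamma')$ for some $\gamma'\in\Gamma$. We may choose the representative of $\gamma'$ to be disjoint from $\Delta$. So $\gamma$ has a representative disjoint from $\Delta_n$.

\textbf{Disks pull back to disks.}
For $\gamma\in\Gamma$, let $D_\gamma$ be the open disk bounded by $\gamma$ that does not contain $\omega$. Choose $n$ as in Theorem \ref{Thm_Connected}, and a representative of $\gamma$ disjoint from $\Delta_n$. Then $\Delta_n\subset\Sph\setminus D_\gamma$.

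Every component of $F^{-1}(\Sph\setminus D_\gamma)$ meets the connected set $F^{-1}(\Delta_n)$. So $F^{-1}(\Sph\setminus D_\gamma)$ is connected, and it contains $\omega$. It follows that every component of $F^{-1}(D_\gamma)$ is a disk not containing $\omega$.

This property is invariant under isotopy of $\gamma$, so we return to the original disjoint curves. Any two of the disks $D_\gamma$ are nested or disjoint. If $\delta\to\gamma$, then some component of $F^{-1}(D_\gamma)$ contains exactly the same marked points as $D_\delta$. There can be only one such component, so $M_{\gamma\delta}=1$.

\textbf{The obstruction is a Levy cycle.}
Call $\gamma$ \emph{innermost} if $D_\gamma$ contains no other curve of $\Gamma$. We claim that if $\gamma$ is innermost and $\delta\to\gamma$, then $\delta$ is innermost.

Suppose instead that $D_{\delta'}\subsetneq D_\delta$, and choose $\gamma'$ with $\delta'\to\gamma'$. The marked points of $D_{\delta'}$ are mapped into $D_{\gamma'}\cap D_\gamma$. Since $\gamma$ is innermost, $D_\gamma\subset D_{\gamma'}$. So the component of $F^{-1}(D_\gamma)$ corresponding to $\delta$ lies in the component of $F^{-1}(D_{\gamma'})$ corresponding to $\delta'$. Thus $D_\delta$ and $D_{\delta'}$ contain the same marked points, and $\delta$ is isotopic to $\delta'$. This contradiction proves the claim.

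By strong connectivity, all curves of $\Gamma$ are innermost, so the disks $D_\gamma$ are pairwise disjoint. The marked points of $D_\delta$ can be mapped into only one of them. So each $\delta$ has exactly one successor, and $M$ is the matrix of a cyclic permutation. The spectral radius of $T$ is then the geometric mean of the reciprocals of the degrees along this cycle. Since it is at least one, all these degrees equal one. Hence $\Gamma$ is a Levy cycle, which is a contradiction.
\end{proof}

\section{Conclusion}

We have determined the components of every Smale locus, enumerated the critically periodic Newton maps, and shown that Levy cycles are the only obstructions to realizing a Newton map.

Several questions remain open. Our enumeration does not cover maps with strictly preperiodic critical points. When $d$ is not a prime power, Theorem \ref{Thm_Shift} gives no preferred bijection, and it would be interesting to read the symbol sequences from the extended Newton graphs of \cite{LMS1}. Finally, Theorem \ref{Thm_Smale} does not decide whether, for $d\geq 4$, the Newton maps with a superattracting cycle of a given period form an irreducible variety.

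\end{document}
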